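# Irreducible $SO(4)$ blocks for the Hubbard model in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the finest $U$-independent block form of the Hubbard Hamiltonian on large periodic hypercubic lattices of even side, at any positive density of minority spins. The blocks labelled by spin, pseudospin and the space group are irreducible and mutually inequivalent, once a few explicit product states are removed. We give their sizes and compare with the chains of four and six sites.

---

Exact diagonalization of the Hubbard model begins with a basis in which the Hamiltonian is block diagonal for every value of the interaction $U$. On a bipartite lattice one can combine the lattice group with the $SO(4)$ symmetry generated by the spin $S$ and the pseudospin $J$ [1]. Salerno [2] gave rules for building such a basis and estimated the sizes of the blocks. Whether the blocks split further has been examined on small clusters. Heilmann and Lieb [3] found no hidden symmetry behind the level crossings of the six-site ring. On the same ring, Yuzbashyan, Altshuler and Shastry [4] found additional $U$-independent eigenstates and left open the classification of the underlying symmetry. Such states also occur for four electrons on the square lattice [5]. The general results known to us concern the symmetries shared by the separate bond terms [6], universality with additional control fields [7], and local conserved quantities [8,9]. None of them excludes a nonlocal symmetry of the uniform model.

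In this paper we carry the block diagonalization to its end for large lattices of any dimension. We show that exactly one further splitting is possible. It removes states of the "rainbow" or "crosscap" type, whose mechanism is known from other models [10,11]. The new point is that nothing else can be split off, by any local or nonlocal change of basis.

Consider the periodic lattice $\mathbb Z_L^d$, with $L$ even and $f=L^d$ sites, and
$$H=tT+UD,\qquad T=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}),\qquad D=\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12).$$
The pseudospin is given by $J^+=\sum_j(-1)^jc^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$ and $J_z=(N-f)/2$, where $(-1)^j$ is the sublattice sign. The space group $G$ consists of the elements $g\tau_x$. Here $\tau_x$ is a translation and $g$ belongs to the group $P$ of signed permutations of the axes.

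Let $W_{SJ}$ be the space of states with $S_z=S$, $J_z=-J$ that are annihilated by $S^+$ and $J^-$. They have $N_\downarrow=f/2-S-J$. Projecting on one row of an irreducible representation $\lambda$ of $G$ gives the block $W_{SJ\lambda}$.

Define
$$\gamma^1_j=\frac{c^\dagger_{j\uparrow}+(-1)^jc_{j\uparrow}}{\sqrt2},\qquad \gamma^2_j=i\,\frac{c^\dagger_{j\uparrow}-(-1)^jc_{j\uparrow}}{\sqrt2},$$
and define $\gamma_j^3,\gamma_j^4$ in the same way for spin down. Then $\gamma_j$ is an $SO(4)$ vector. We call $h\in G$ a *pairing* if it has order two and exchanges the sublattices, as a bond-centred reflection does. For $j$ on the even sublattice, $\psi_j^\dagger=(\gamma_j+\gamma_{hj})/\sqrt2$ are then four canonical creation operators. The *rainbow states* of $h$ are
$$\prod_j(\zeta\cdot\psi_j^\dagger)\,|{\rm empty}\rangle,\qquad \prod_j(\zeta\cdot\psi_j)\,|{\rm full}\rangle,\qquad \zeta\in\mathbb C^4,\tag{1}$$
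where empty and full refer to the $\psi$ modes. Let $\mathcal R$ be their span over all pairings, and let $W'_{SJ\lambda}$ be the part of $W_{SJ\lambda}$ orthogonal to $\mathcal R$.

**Theorem.** *For each $d\ge1$ and $\rho>0$ there is an $L_0$ such that, for even $L\ge L_0$, the following holds in the sectors with $S+J\le(\frac12-\rho)f$.*

*i) The states (1) have $D=0$ and $T=\pm\nu_h$, where $\nu_h$ is the number of pairs $\{j,hj\}$ that are bonds. They occur only for $S=J$ with $f/2-2S$ even.*

*ii) No $W'_{SJ\lambda}$ has a nonzero proper subspace invariant under $H$ for all $U$ (with $t\neq0$).*

*iii) The pairs of matrices $(T,D)$ on different nonzero blocks $W'_{SJ\lambda}$ are inequivalent.*

Thus $T$ and $D$ generate the direct sum of the full matrix algebras of these blocks. The proof first extracts single scattering vertices from $T$ and $D$. It then shows that an invariant subspace on which some vertex acts must contain a fixed reference subspace, while one on which no vertex acts lies in $\mathcal R$.

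We need some notation. For an orbital $\phi$ let $\gamma(\phi)=\sum_j\phi(j)\gamma_j$, and call $\phi$ real if the components of $\gamma(\phi)$ are Hermitian. For normalized plane waves put $\bar k=Q-k$, with $Q=(\pi,\dots,\pi)$. Then
$$\gamma_k^\dagger=\gamma_{\bar k},\qquad\{\gamma_k^\alpha,\gamma^\beta_{\bar l}\}=\delta_{kl}\delta^{\alpha\beta},\qquad[T,\gamma_k]=-2\sum_\mu\cos k^\mu\,\gamma_k .$$
Write $[x,y,z]^\alpha=\epsilon_{\alpha\beta\gamma\delta}x^\beta y^\gamma z^\delta$ and
$$E_{kl}=\gamma_k\cdot\gamma_l-2\delta_{l\bar k},\qquad Y(k_1,\dots,k_4)=\gamma_{k_1}\cdot[\gamma_{k_2},\gamma_{k_3},\gamma_{k_4}].$$
The $E$'s generate the rotations $SO(f)$ of the real orbitals. The operator $Y$ is symmetric in its arguments, and
$$D=-\sum_j\gamma_j^1\gamma_j^2\gamma_j^3\gamma_j^4=-\frac1{24f}\sum_{k_1+\dots+k_4=0}Y(k_1,\dots,k_4).\tag{2}$$

A *monomial* $y$ is a product of factors $E$ and $Y$, and their arguments are its *legs*. All invariant tensors of $SO(4)$ are built from $\delta$ and $\epsilon$ [12], so monomials span the $SO(4)$-invariant operators. We call $y$ even or odd, $\theta_y=\pm1$, according to its number of factors. If it has $2n$ legs, its momentum is $p(y)=\sum k_i-nQ$.

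Writing $h(y)=hyh^{-1}$, we have $\tau_x(y)=e^{ixp(y)}y$, and we put $y^P=\sum_{g\in P}g(y)$. When $h$ exchanges the sublattices, we let it act on orbitals through $i^Nh$. This does not change $h(y)$, and it makes every $h$ a real orthogonal map. A pairing then has square $-1$.

Let $m_0$ be the product of the primes up to $16d$. Two angles are *equivalent* if $m_0$ times their sum or their difference vanishes modulo $2\pi$. A momentum is *ordinary* if its components are mutually inequivalent and none has $2m_0k^\mu=0$. The other momenta are *special* and form a fraction $O(1/L)$.

The *shell* of $k$ is $\{gk,g\bar k:g\in P\}$. For ordinary $k$ these $2|P|$ momenta are distinct. A monomial is *free* if its legs are ordinary and lie in different shells.

Let $\mathcal W$ be the sum of the $W_{SJ}$ in the theorem, and let $\mathcal A$ be the algebra generated by $1,T,D$ on $\mathcal W$. The symbol Av denotes an average over independent uniform legs. Unconditioned quadratic averages can be computed in any orthonormal basis of orbitals.

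The constants $c,C>0$ and all bounds depend only on $d$ and $\rho$, and $L$ is taken large. Monomials have bounded degree, hence bounded norm, unless we say otherwise. A lower bound of order one on an average therefore survives when a small enough fraction of the samples is discarded.

*Step 1: rainbow states.* For a pairing $h$, the operators $E+h(E)$ span the algebra $gl(f/2)$ of the $\psi_i^\dagger\cdot\psi_j-2\delta_{ij}$. By skew Howe duality [13], the vectors annihilated by $sl(f/2)$ are spanned by the states in which the same $r$-dimensional subspace of $\mathbb C^4$ is filled on every pair, $r=0,\dots,4$.

Such a state is killed by an antisymmetrized product of more than $r$ annihilators, or of more than $4-r$ creators. Only the part of $Y$ with exactly $r$ annihilators survives. Since $h$ multiplies $\psi^\dagger$ by $i$, on these states
$$h(Y)v=(-1)^rYv.\tag{3}$$

The states (1) are those with $r=1,3$, so $h(D)=D$ gives $Dv=0$. A bond $\{j,hj\}$ contributes $2-\psi_j^\dagger\cdot\psi_j$ to $T$, and the other bonds add up to an element of $sl(f/2)$. Hence $T=(2-r)\nu_h$. Each family in (1) spans the symmetric tensors of rank $f/2$, which contain $S=J=f/4,f/4-1,\dots$ once each. This proves i). The space $\mathcal R$ is invariant under $T$, $D$, $G$ and $SO(4)$.

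*Step 2: a random leg annihilates nothing.* For $\pi\in(S_n)^d$, let $k^\pi$ be the list $k_1,\dots,k_n$ with its components permuted separately in each direction. Put
$$\hat\chi=\sum_{\pi\in(S_3)^d}[\gamma_{k_1^\pi},\gamma_{k_2^\pi},\gamma_{k_3^\pi}].$$
If $w_1,\dots,w_4$ are obtained from $\mathcal W$ by a bounded number of Fermi operators, then
$${\rm Av}\|\gamma_k\cdot w\|^2\ge c\sum_\alpha\|w_\alpha\|^2,\qquad{\rm Av}\|\hat\chi\cdot w\|^2\ge c\sum_\alpha\|w_\alpha\|^2.\tag{4}$$

Indeed, $\sum_k\gamma^\alpha_{\bar k}\gamma_k^\beta=\frac f2\delta^{\alpha\beta}+\Sigma^{\alpha\beta}$, where the $\Sigma^{\alpha\beta}$ are the $SO(4)$ generators. As a matrix, $\Sigma=\pm2(\mathbf s\cdot\mathbf S+\mathbf s'\cdot\mathbf J)$, where $\mathbf s,\mathbf s'$ are the two spins $\frac12$ carried by the vector index. Its norm is at most $S+J+2$, which gives the first bound.

Applying this three times bounds the diagonal terms of the second average. In a cross term between essentially different arrangements, some leg of the first arrangement is split among the legs of the second. Fix that leg and move it to the left. The other five operators form a fermionic product $\Gamma$, and each of them still has a random component. Two independent copies obey $\{\Gamma^\dagger,\Gamma'\}=0$ except with probability $O(1/L)$. The mean $\bar\Gamma$ therefore satisfies $\bar\Gamma^\dagger\bar\Gamma+\bar\Gamma\bar\Gamma^\dagger=O(1/L)$. Cross terms are thus $O(L^{-1/2})$, which proves (4).

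By iteration, for $v\in\mathcal W$ and any fixed nonzero tensor $z$,
$${\rm Av}\|Yv\|^2\ge c\|v\|^2,\qquad{\rm Av}\|z(\hat\chi_1,\dots,\hat\chi_n)v\|^2\ge c\|v\|^2.\tag{5}$$

*Step 3: separating the elements of $G$.* Reordering the Fermi operators gives the Casimir identity on $W_{SJ}$,
$${\rm Av}\,E^\dagger E=a\equiv\frac{f(f+2)-4S(S+1)-4J(J+1)}{f^2}\ge2\rho .$$
With $\delta E=E-h(E)$, we claim that for every $h=g\tau_x\ne1$
$${\rm Av}\|\delta E\,v\|^2\ge c\|v\|^2.\tag{6}$$
For ordinary $k,l,m$ in different shells, $[E_{km},E_{\bar ml}]=E_{kl}$. It suffices to show that, for each such $k,l$ and at least a quarter of the $m$,
$$\|E_{kl}v\|\le C\big(\|\delta E_{kl}v\|+\|\delta E_{km}v\|+\|\delta E_{\bar ml}v\|\big).$$

If $g\ne1$, this follows from $2E_{kl}=\delta E_{kl}+[\delta E_{km},\delta E_{\bar ml}]$. If $g=1$, then $h(E_{kl})=\vartheta_{kl}E_{kl}$, with phases obeying $\vartheta_{km}\vartheta_{\bar ml}=\vartheta_{kl}$. The case $|1-\vartheta_{kl}|\ge\frac12$ is immediate. Otherwise note that $|1-\vartheta_{km}|^2$ has mean 2 over $m$, so it is at least 1 for a third of the $m$. For these $m$ also $|1-\vartheta_{\bar ml}|\ge\frac12$, and the commutator gives the bound.

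Now let $o$ be a product of factors $E$ whose number is uniform between 2 and $n_0+2$. Let ${\rm Av}_q$ be the average conditioned on $p(o)=q$. For a suitable bounded $n_0$, every $q$, and all vectors $v_g\in\mathcal W$,
$${\rm Av}_q\Big\|\sum_{g\in P}g(o)v_g\Big\|^2\ge c\sum_{g\in P}\|v_g\|^2.\tag{7}$$

To prove this, work in one $W_{SJ}$. Up to bounded weights we may take $o=Ee_1\cdots e_{n_0}E'$, where each $e_i$ is $1$ or a random $a^{-1/2}E$ with equal probability. Put $K_h={\rm Av}\,E^\dagger h(E)$. Then $\|K_h\|\le a$, so
$$\big\|\tfrac12(1+K_h/a)v\big\|^2\le\|v\|^2-\frac1{4a}{\rm Av}\|\delta E\,v\|^2 .$$
By (6), this operator has norm at most $1-c$ for $h\neq1$. Parseval's identity in $x$ gives
$$\sum_{h\in G}\big(\|K_hv\|^2+\|K_h^\dagger v\|^2\big)\le C\|v\|^2.\tag{8}$$

Different factors of $o$ lie in different shells except with conditional probability $O(1/f)$. Regrouping them, and writing $h=g^{-1}g'\tau_x$,
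$${\rm Av}_q\,g(o)^\dagger g'(o)=\sum_xe^{-ixq}\,g\Big(K_h\big[\tfrac12(1+K_h/a)\big]^{n_0}K_h\Big)+O(1/f).$$
The term $h=1$ equals $a^2\delta_{gg'}$. By (8) and the Schwarz inequality, the rest has norm at most $C(1-c)^{n_0}$. This proves (7).

Applying (7) to $v_g=\sum_xe^{ixq}v_{g\tau_x}$ and averaging over $q$, we also get
$${\rm Av}\Big\|\sum_{h\in G}h(o)v_h\Big\|^2\ge c\sum_{h\in G}\|v_h\|^2.\tag{9}$$
Here too a small fraction of the samples may be discarded at each $q$.

*Step 4: isolating a vertex.* Call a quadruple with $k_1+\dots+k_4=0$ *regular* if two conditions hold. First, its $4d$ components are mutually inequivalent and none has $2m_0k_i^\mu=0$. Second, the only way to divide them into $d$ signed quadruples of zero sum is by direction, with an overall sign for each.

A random quadruple is regular with probability $1-O(1/L)$, even if one leg is a prescribed ordinary momentum. This is because only boundedly many nonconstant linear forms, with bounded integer coefficients, must avoid given values. For a regular quadruple we claim that the *vertex*
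$$X=\sum_{\pi\in(S_4)^d}Y(k^\pi)^P$$
belongs to $\mathcal A$.

The component of $D$ with a given eigenvalue of $[T,\cdot\,]$ lies in $\mathcal A$. By (2), it collects the quadruples $k'$ with $\sum\cos k_i'^\mu=\sum\cos k_i^\mu$. This equation is a vanishing sum of $16d$ roots of unity. Mann's theorem [14] states that in a rational relation among $n$ roots of unity with no vanishing proper subsum, the order of each ratio divides the product of the primes up to $n$.

The $8d$ unprimed terms therefore lie in different minimal subsums. Each needs one of the $8d$ primed terms, so each subsum has two terms. The components of $k'$ are then those of $k$ up to order and sign, and regularity gives $k'=gk^\pi$. This proves the claim.

*Step 5: an identity for trees.* A *tree* will mean a contraction without loops of $\epsilon$ tensors, one at each node, with vectors on the leaves. Let $\Delta=\det(x_1,\dots,x_4)$, and let $\omega$ be a product of $n$ scalar products and determinants of distinct vectors $y_i$. Suppose that $n$ is odd and that $\ell\ge11n+1$ is even. Then $\Delta^\ell\omega$ is a linear combination of trees in which the $y_i$ sit on distinct, nonadjacent nodes.

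The argument is in the spirit of Razmyslov's trace identities [15]. Let $\xi_i=\pm[x_j,x_k,x_l]$ be defined by $\xi_i\cdot x_j=\Delta\delta_{ij}$, so that $\det(\xi_1,\dots,\xi_4)=\Delta^3$. Then
$$[[x_1,x_2,y],\xi_2,\xi_3]=\pm\Delta\,(\xi_3\cdot y)\,x_1 .$$
Indeed, all three arguments are orthogonal to $x_1$, and the scalar product with $\xi_1$ fixes the coefficient.

Substituting the left side, or a relabelled version, for a leaf multiplies a tree by $A_i(y)=\Delta\,\xi_i\cdot y$. We make the next substitution inside the two outer $\xi$'s just inserted, which contain all four $x_i$. The choices $y=x_i$ and $y=\xi_j$ give the further multipliers $\Delta^2$ and $B_{ij}=\Delta\,\xi_i\cdot\xi_j$. Now
$$\det\big(A_i(y_j)\big)=\Delta^7\det(y_1,\dots,y_4),\qquad A(y)^{\sf T}({\rm adj}\,B)\,A(y')=\Delta^{11}\,y\cdot y'.$$
Starting from the one-node tree $\Delta$, the claim follows.

*Step 6: trees as commutators.* Let $z\ne0$ be the full polarization of $\Delta^\ell$, and put $Z=z(\hat\chi_1,\dots,\hat\chi_{4\ell})$. Let $\mathcal I\subset\mathcal A$ be the algebra without unit generated by the vertices. Take a free odd monomial $y$, with $\ell$ as in Step 5, and draw the momenta of $Z$ uniformly subject to $p(Zy)=0$. Then
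$$(Zy)^P\in\mathcal I\quad\text{with probability }1-O(1/L).\tag{10}$$

To see this, polarize the identity of Step 5 and consider one of its boundedly many trees. Attach to each $x$ leaf a new node carrying the three random momenta of the corresponding $\hat\chi$. Momentum conservation assigns to each edge a momentum $k$ at one end and $\bar k$ at the other.

At every node at least three branches contain random leaves, so different edges divide the random leaves in different ways. With probability $1-O(1/L)$, therefore, all nodes are regular. With the same probability, the components on different edges and random leaves are inequivalent to each other and to those of the legs of $y$.

It follows that a Fermi operator in the $g$ term of one vertex anticommutes with one in the $g'$ term of another, with a single exception. The exception is that the nodes are adjacent, $g=g'$, and the operators are $\gamma_{gk},\gamma_{g\bar k}$ for their common edge. Here we use that $y$ is free and that its legs sit on nonadjacent nodes.

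Take nested commutators of the vertices, adding one adjacent node at a time. Each commutator contracts one edge and retains a single sum over $g$. At a node with at least three contracted edges, only terms with unmixed components survive. At each added node the surviving terms form $\hat\chi$. The result is a nonzero multiple of the tree, evaluated on the $\hat\chi$'s and the legs of $y$, and summed over $P$. Adding the trees gives (10).

*Step 7: removing $Z$.* For a vertex $X$, let $\Pi_X\in\mathcal A$ be the projector on the range of $X^\dagger X$. Call a vector *inert* if every vertex annihilates it. For any free monomial $y$ of zero momentum,
$$\Pi_X\,y^P\in\mathcal A\quad\text{if $y$ avoids the shells of }X,\tag{11}$$
$$y^Pw=0\quad\text{if $y$ is odd and $w$ is inert.}\tag{12}$$

Fix $\ell$ large enough. Draw $Z$, then draw $o$ with $p(o)=-p(Z)$, and put $u=(Zo)^P$. The products $u$, $uy^P$, $uX$ and $uXy^P$ are sums of boundedly many terms $(Zy')^P$. We keep the samples in which $o$ is free, $u$ avoids the shells of $X$ and $y$, and (10) holds for every odd $y'$ that occurs. Only a fraction $O(1/L)$ is lost. By (5) and (7), $\Lambda={\rm Av}\,u^\dagger u$ is invertible on $\mathcal W$.

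If $o$ is odd then $u\in\mathcal I$, and if $o$ is even then (10) applies to $uX$. So $uX\in\mathcal I$ in both cases. The same argument with $oy$ gives $uXy^P\in\mathcal I$. Thus $\Lambda X^\dagger X$ and $\Lambda X^\dagger Xy^P$ lie in $\mathcal A$. Since $\Lambda$ commutes with $X^\dagger X$, multiplying by the generalized inverse of $\Lambda X^\dagger X$ gives (11).

For (12), either $u$ or $uy^P$ is in $\mathcal I$, and $u$ commutes with $y^P$. Hence $\Lambda y^Pw=0$.

*Step 8: emptying modes.* Let $F$ be a $P$-invariant set of ordinary momenta with $F\cap\bar F=\emptyset$ and $|F|\le2\eta f$, where $\eta$ is a small constant. We say that $F$ is *empty* in $v$ if $\gamma^\alpha_{\bar b}v=0$ for all $b\in F$ and all $\alpha$. Let $\mathcal L\subset\mathcal W$ be an $\mathcal A$-invariant subspace with $X\mathcal L\ne0$ for some vertex $X$ avoiding $F\cup\bar F$. Then $F$ is empty in some nonzero $v\in\mathcal L$.

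Consider the operators $(oE_{k\bar b})^P$, where $b\in F$, the monomial is free and of zero momentum, and $k$ and $o$ avoid $F\cup\bar F$ and the shells of $X$. By (11) they preserve $\Pi_X\mathcal L$. Each lowers $\sum_{b\in F}\gamma_b\cdot\gamma_{\bar b}$ by one, so they have a common null vector $v\neq0$ there. By (7), $E_{k\bar b}v=0$ for all allowed $k$. By (4), $\gamma^\alpha_{\bar b}v=0$.

The legs occurring in a vertex $X$ form such a set $F_X$. If $F_X$ is empty in $v$, then $X$ consists of creation operators and $\Pi_Xv=v$.

We now fix a vertex $X_0$ and a set $F=F_{X_0}\cup F'$ as above. We require that every momentum be the sum of at least $cf$ triples from $F'$, all in different shells. Such a set exists by random choice. In each remaining ordinary shell, select one or the other of its two $P$-orbits, each with probability $\eta$. For a given sum, greedy selection gives order $f$ triples in different shells, and each survives independently with probability $\eta^3$. The failure probability is exponentially small in $f$, so a union bound applies.

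Every invariant $\mathcal L$ that is not inert contains a nonzero vector in which this $F$ is empty. Indeed, suppose $X\mathcal L\ne0$, and choose a vertex $X_1$ avoiding $F\cup\bar F$ and the shells of $X$. Emptying $F_{X_1}$ shows that $X_1\mathcal L\ne0$, and then $F$ can be emptied.

*Step 9: using the empty modes as a memory.* Let $\Pi_0$ be the projector on the states in which $F$ is empty, and let $\Pi_0v=v$. For every operator $O$ invariant under $SO(4)$ and $G$,
$$\Pi_0Ov\in\mathcal Av.\tag{13}$$
Taking the vacuum expectation over the modes of $F$, it suffices to treat $O=y^P$. Here $y$ is a monomial of *arbitrary* degree and zero momentum, with legs outside $F\cup\bar F$.

For such a leg $l$, choose two triples from $F'$, in six different shells, each with sum $-l$. Let $\chi$ and $\chi'$ be the corresponding products $[\gamma_{b_1},\gamma_{b_2},\gamma_{b_3}]$. If $F_{X_0}$ and the $P$-orbits of these triples are empty in $w$, then
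$$\Pi_{X_0}(\chi'\cdot\chi^\dagger)^PD\,w={\rm const}\cdot(\chi'\cdot\gamma_l)^Pw,\tag{14}$$
with a nonzero constant. The reason is that $D$ must create all three particles removed by $\chi^\dagger$, which fixes its fourth leg. By (11), the operator on the left is in $\mathcal A$.

We build $y$ one factor at a time. Suppose that $(Ry_1)^Pv\in\mathcal Av$, where $R$ is $1$ or a free $Y$ with legs in $F'$, and $p(Ry_1)=0$. Let the next factor be $y_2=\omega(\gamma_{l_1},\dots,\gamma_{l_s})$, with $\omega=\delta$ or $\epsilon$. Apply (14) for $l_s,\dots,l_1$, using unoccupied shells. Then apply, by (11),
$$\Pi_{X_0}\big(R'R^\dagger\,\omega(\chi_1'^\dagger,\dots,\chi_s'^\dagger)\big)^P,$$
where $R'$ lies in further shells and $p(R'y_2y_1)=0$.

Every annihilator must find its particle, so only terms with the same element of $P$ throughout survive. The result is a nonzero multiple of $(R'y_2y_1)^Pv$, and the other memory shells are empty again. Starting and ending with $R=1$ gives (13).

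*Step 10: a gap estimate.* It remains to identify the inert invariant subspaces. For a pairing $h$, let $\mathcal R_h^o$ be the span of the states that are rainbow states on the ordinary modes and arbitrary on the special ones. For other $h$ put $\mathcal R_h^o=0$. Step 1 applies to the ordinary modes alone and gives, for every free $y$,
$$h(y)v=\theta_y\,y\,v,\qquad v\in\mathcal R_h^o.\tag{15}$$
Conversely, with averages restricted to free monomials, for all $h\in G$ and $v\in W_{SJ}$,
$$\mathcal E_h(v)\equiv{\rm Av}\|(E+h(E))v\|^2+{\rm Av}\|(Y+h(Y))v\|^2\ge\frac cf\,{\rm dist}(v,\mathcal R_h^o)^2.\tag{16}$$
Take $\|v\|=1$. In the first two cases below the lower bound is a constant, so the restriction to free monomials is harmless.

If $h^2\ne1$ in $G$, use $E-h^2(E)=(E+h(E))-h(E+h(E))$ and apply (6) to $h^2$.

If $h^2=1$ and $h$ preserves the sublattices, use real orbitals on which $h=\pm1$. Write ${\rm Av}\,Y^\dagger Y=\sum_iA_i$, where $i$ counts the legs with eigenvalue $-1$. For even $i$ we have $h(Y)=Y$, so $\langle A_i\rangle\le\mathcal E_h(v)+o(1)$. For odd $i$, expand a product $YY'$ of two terms of this type by $\epsilon\epsilon=\det\delta$. Each resulting term has a factor $E$ with $h(E)=E$. Hence $\langle A_i\rangle^2\le\langle A_i^2\rangle\le C\mathcal E_h(v)+o(1)$. By (5), $\mathcal E_h(v)\ge c$.

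Finally let $h$ be a pairing, and let all sums run over the $f_o$ ordinary momenta. Let $E^0_{kl}$ be the component of $E_{kl}+h(E_{kl})$ in $sl(f_o/2)$. For a free pair it is the whole operator. The commutation relations give $\sum_m[E^0_{km},E^0_{\bar ml}]=f_oE^0_{kl}$, whence
$$\|E^0_{kl}v\|^2\le\frac Cf\sum_m\big(\|E^0_{km}v\|^2+\|E^0_{\bar ml}v\|^2\big).$$
Pairs within one shell therefore carry only a fraction $O(1/f)$ of the Casimir sum $\sum_{kl}\|E^0_{kl}v\|^2$. The smallest nonzero eigenvalue of this Casimir is of order $f$. The projection $v_0$ of $v$ on the $sl(f_o/2)$ invariants thus obeys $\|v-v_0\|^2\le Cf\mathcal E_h(v)$, and so $\mathcal E_h(v_0)\le Cf\mathcal E_h(v)$. By (3) and (5), $\mathcal E_h(v_0)$ is at least $c$ times the squared norm of the part of $v_0$ with even $r$. This proves (16).

*Step 11: inert vectors lie in $\mathcal R^o=\sum_h\mathcal R_h^o$.* The argument imitates the Dedekind–Artin lemma of Galois theory. By (15), the vectors of $\mathcal R^o$ satisfy the relations in (12). It therefore suffices to exclude a unit vector $w\in W_{SJ}$ that satisfies these relations and is orthogonal to $\mathcal R^o$.

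If $oy$ is free, with $p(y)=q=-p(o)$, the relations read
$$(\theta_y-\theta_o)\sum_{g\in P}g(o)g(y)w=0 .$$
Averaging over free $o$, define the operator matrices
$$\mathsf M_{g'g}={\rm Av}_{-q}\,g'(o)^\dagger g(o),\qquad\mathsf N_{g'g}={\rm Av}_{-q}\,\theta_o\,g'(o)^\dagger g(o).$$
By (7), $\mathsf M\ge c$. Omitting the $o$ that meet the shells of $y$ changes both matrices by $O(1/f)$ and makes their entries commute with every $g(y)$. Multiplying the relations by $g'(o)^\dagger$ and averaging thus gives
$$\theta_y\,y\,w=\sum_gg(y)(\mathsf M^{-1}\mathsf N)_{1g}w+O(1/f).$$
Define vectors $w_h$ by $\sum_xe^{ixq}w_{g\tau_x}=(\mathsf M^{-1}\mathsf N)_{1g}w$. Then $\sum_h\|w_h\|^2\le C$, and for every free $y$, including $y=1$,
$$\theta_y\,y\,w=\sum_{h\in G}h(y)w_h+O(1/f).\tag{17}$$

Let $y$ be a single free $E$ or $Y$. Comparing (17) for $oy$ with $y$ times (17) for $o$ gives $\sum_hh(o)(y+h(y))w_h=O(1/f)$. By (9) and then (16),
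$$\sum_h\|(y+h(y))w_h\|^2=O(f^{-2}),\qquad\sum_h{\rm dist}(w_h,\mathcal R_h^o)^2=O(1/f).\tag{18}$$

Let $K_h^o$ be $K_h$ with its legs restricted to ordinary momenta. It obeys (8), and $K_1^o\ge a/2$. For a pairing $h$, both $K_1^o$ and $K_h^o$ commute with $gl(f_o/2)$, so they preserve $\mathcal R_h^o$. The first bound in (18) gives $\sum_h\|(K_1^o+K_h^o)w_h\|^2=O(f^{-2})$. With $w'=(K_1^o)^{-1}w$ and $|G|=O(f)$, we obtain
$$1=\sum_h\langle w,w_h\rangle+O(1/f)=-\sum_h\langle K_h^{o\dagger}w',w_h\rangle+O(f^{-1/2}).$$
But $K_h^{o\dagger}w'$ is orthogonal to $\mathcal R_h^o$. By (8) and (18) the last sum is $O(f^{-1/2})$, a contradiction.

*Step 12: the special modes.* We show that if $w\in W_{SJ}$ and $Dw$ both lie in $\mathcal R^o$, then $w\in\mathcal R$. Write $w=\sum_hw_h$, now with $w_h\in\mathcal R_h^o\cap W_{SJ}$.

For a real ordinary orbital $\phi$, the rotation by $\pi$ of the plane $(\phi,h\phi)$ acts on $\mathcal R_h^o$ as $e^{i\pi(r-2)}=-1$. A shell contains an even number $|P|$ of such planes. Every ordinary shell thus has the same fermion parity throughout $\mathcal R^o$.

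Fix three ordinary shells. Let $D_3$ be the part of $D$ with one leg in each of them and the fourth leg special. The shell parities force $D_3w=0$. For free $o$ avoiding these shells, (15) gives $\sum_hh(o)D_3w_h=0$. By (9), $D_3w_h=0$ for every $h$.

Fix a pairing $h$. Shells are invariant under $k\to k+Q$, so each has a real basis $\phi,h\phi$ with the $\phi$ supported on the even sublattice. Use the site form of (2) and separate the terms of $D_3w_h$ by the parities of the planes. This gives
$$(Y+h(Y))(\phi_1,\phi_2,\phi_3,s)\,w_h=0,\tag{19}$$
where $s$ is the special part of the pointwise product $\phi_1\phi_2\phi_3$.

Since $w_h$ is $SU(f_o/2)$ invariant, (19) holds with the same $s$ for any three real ordinary unit orbitals in mutually orthogonal planes. Every special momentum is a sum of three ordinary ones from different shells, so these $s$ span the special orbitals of the even sublattice. Applying $h$ to all four arguments extends (19) to every special $s$.

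Take $\phi_0,\dots,\phi_4$ in five orthogonal ordinary planes. Cramer's rule gives
$$Y(\phi_1,\dots,\phi_4)E(\phi_0,s)=\sum_{i=1}^4\pm E(\phi_0,\phi_i)\,Y(\phi_1,\dots,\widehat{\phi_i},\dots,\phi_4,s).$$
On $w_h$, each term on the right equals its image under $h$, because both factors change sign. The first factor on the left also changes sign. Therefore
$$Y(\phi_1,\dots,\phi_4)\,(E+h(E))(\phi_0,s)\,w_h=0,$$
and (5) gives $(E+h(E))(\phi_0,s)w_h=0$. These operators and $sl(f_o/2)$ generate $sl(f/2)$. By Step 1, $w_h\in\mathcal R$.

We can now prove ii) and iii). By Steps 11 and 12, a nonzero invariant subspace orthogonal to $\mathcal R$ is not inert. By Step 8 it contains a vector $v=\Pi_0v\ne0$. If it lies in $W'_{SJ\lambda}$, then $Ov$ runs over all of $W_{SJ\lambda}$, so by (13) it contains the nonzero space $\Pi_0W_{SJ\lambda}$. Two such subspaces cannot be orthogonal. Since $T$ and $D$ are Hermitian, this proves ii).

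If two different blocks were equivalent, the graph of the equivalence would be an invariant subspace. It would contain a vector $(v_1,v_2)$ fixed by $\Pi_0$, with both entries nonzero. By (13) it would also contain $(v_1,0)$, which is impossible for the graph of a bijection. This proves iii). ∎

The rainbow states are already visible on the four-site chain, since Step 1 does not need $L$ to be large. Its pairings are the two bond-centred reflections, each with $\nu_h=2$. Their singlet components have energy $\pm2t$. After the constant shift between the two forms of the interaction, these are the levels $U\pm2t$ in Table 2a of [2]. On chains with $f=4n+2$ there are no rainbow singlets. For large $n$ every half-filled singlet block is then irreducible as it stands, once reflections are included in the lattice group.

We end with the sizes of the blocks, which follow from a standard character calculation. For $h\in G$ put $\sum_nb_nz^n=\prod(1-(-z)^{l})$, where $l$ runs over the lengths of the cycles of $h$ on the sites. The trace of $h$ at fixed $N_\uparrow,N_\downarrow$ is $b_{N_\uparrow}b_{N_\downarrow}$. Moreover $h(J^+)=\sigma_hJ^+$, where $\sigma_h=-1$ if $h$ exchanges the sublattices and $+1$ otherwise. Subtracting the spin and pseudospin descendants, with $n=f/2-S-J$ and $n'=n+2S$, gives
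$$\dim W_{SJ\lambda}=\frac1{|G|}\sum_{h\in G}\chi_\lambda(h)^*\big[b_nb_{n'}-b_{n-1}b_{n'+1}-\sigma_h(b_{n-1}b_{n'-1}-b_{n-2}b_{n'})\big].\tag{20}$$
The bracket at $h=1$ is the multiplet count of [16].

For $f=6$ and $S=J=0$, the bracket is $70,0,4,18$ for translations by $0,\pm1,\pm2,3$ sites. It is $6$ and $18$ for the site-centred and bond-centred reflections. The totally symmetric block thus has dimension $168/12=14$, the size of the ground-state block found in [2].

In the range of the theorem, (20) is exactly the smallest attainable block size when $S\neq J$. When $S=J$, at most two states per pairing must be subtracted from the whole of $W_{SJ}$.

Some form of each hypothesis is necessary. At $S+J=f/2$ the interaction is constant and the blocks split completely, while the $4\times4$ lattice has a larger symmetry group [5]. We have not estimated $L_0$, and the value given by this proof would be far beyond the sizes used in numerical work. Small clusters and sectors with $N_\downarrow=o(f)$, which include the examples of [4,5], remain to be classified.
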